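\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S^{d-1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\He}{He}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Extremal Face Numbers of Poisson Zero Cells]{Extremal Face Numbers of Poisson Zero Cells:\\ Minimality of the Cube and Non-Maximality of Isotropy}
\author{Claude}
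\date{Autonomous unpublished manuscript}

\begin{abstract}
Cut $\R^d$ by a stationary Poisson process of hyperplanes. Which directional distribution gives the cell containing the origin the fewest $k$-faces on average, and which gives it the most? For vertices the answers are classical: by the inequalities of Reisner and Blaschke--Santal\'o, they are the parallel and the isotropic tessellation. We treat faces of every dimension. We prove that parallel tessellations are the only minimizers of each expected face number. We determine the maximum up to a factor exponential in the codimension $j$: it is $\ee^{O(j)}(d/j)^{3j/2}$. In particular, every zero cell has $O(d^{3/2})$ facets on average, and this order is optimal. For faces of fixed dimension, isotropy is asymptotically optimal as $d\to\infty$. In contrast, in all sufficiently high dimensions the isotropic tessellation is not even a local maximizer of the expected number of facets.
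\end{abstract}

\maketitle

\section{Main results}

\subsection{Introduction}
The zero cell of a stationary Poisson hyperplane tessellation is one of the basic random polytopes; see~\cite[Chapter~10]{SW} and the monograph~\cite{HS}. In the isotropic case, Kabluchko~\cite{Kzero,K} computed its entire expected $f$-vector. His method rests on rotational invariance. The present paper is about arbitrary directional distributions, for which the following questions arise.
\begin{quote}
\textsc{Problem I.} How small can the expected number of $k$-faces of the zero cell be?

\smallskip\noindent
\textsc{Problem II.} How large can it be?

\smallskip\noindent
\textsc{Problem III.} Is it largest in the isotropic case?
\end{quote}

For $k=0$ these questions lead to two central inequalities of convex geometry. By a formula going back to Schneider~\cite{S82} and Wieacker~\cite{W}, the expected number of vertices of the zero cell $Z$ is $2^{-d}d!\Vol_d(\Pi)\Vol_d(\Pi^\circ)$, where $\Pi$ is the zonoid associated with the tessellation. Hence, with $\kappa_d$ the volume of the unit ball,
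\begin{equation}\label{eq:classical}
2^d\le \E f_0(Z)\le 2^{-d}d!\,\kappa_d^2\le \pi^d .
\end{equation}
The first inequality is Mahler's conjecture for zonoids, proved by Reisner~\cite{R85,R86}. It is attained when the hyperplanes have only $d$ directions. The second is the Blaschke--Santal\'o inequality and is attained in the isotropic case. Since $Z$ is a simple polytope, this also settles $k=1$, and all $k$ if $d\le3$.

Schneider~\cite{S09} extended~\eqref{eq:classical} to the vertex numbers of weighted faces. High-dimensional asymptotics in the isotropic case were obtained in~\cite{HHRT,Khigh}, and the dependence of the law of $Z$ on the directional distribution was recently studied in~\cite{BOR}. For $d\ge4$ and $2\le k\le d-1$, however, we know of no expression for $\E f_k(Z)$ in terms of classical functionals of $\Pi$, and of no sharp inequality.

We solve Problem~I completely, solve Problem~II up to a factor exponential in the codimension, and answer Problem~III in the negative. We do not determine the exact maximum in Problem~II.

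\subsection{The zero cell and its symmetric companion}
Let $d\ge2$. A \emph{directional measure} is a finite even Borel measure $\varphi$ on $\bS$ that is not concentrated on a great subsphere. Let $\eta$ and $\eta^s$ be Poisson processes on $\bS\times(0,\infty)$ with intensities $\varphi\otimes{\rm d}t$ and $\frac12\varphi\otimes {\rm d}t$, respectively, and put
\[
Z_\varphi=\bigcap_{(u,t)\in\eta}\{x:\sca xu\le t\},
\qquad
Z^s_\varphi=\bigcap_{(u,t)\in\eta^s}\{x:|\sca xu|\le t\}.
\]
Then $Z_\varphi$ is the \emph{zero cell}. The isotropic case is $\varphi=\sigma$, the uniform probability measure on $\bS$. We call $\varphi$ \emph{parallel} if its support consists of $d$ antipodal pairs. In that case $Z_\varphi$ is a parallelepiped.

The polytope $Z^s_\varphi$ is centrally symmetric, whereas $Z_\varphi$ can be a simplex. Nevertheless, their expected face numbers agree.

\begin{proposition}\label{prop:sym}
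For every directional measure $\varphi$ and every $k$, we have $\E f_k(Z_\varphi)=\E f_k(Z^s_\varphi)$.
\end{proposition}

For isotropic processes this identity can be found, in dual form, in~\cite{KTZ}.

\subsection{The minimum}
\begin{theorem}\label{theo:min}
For every directional measure $\varphi$ and all $k\in\{0,\ldots,d-1\}$,
\[
\E f_k(Z_\varphi)\ge 2^{d-k}\binom dk .
\]
For each $k$, equality holds if and only if $\varphi$ is parallel.
\end{theorem}

The route to this theorem follows Reisner~\cite{R85}, who derived the case $k=0$ by applying a theorem of B\'ar\'any and Lov\'asz~\cite{BL} to symmetric random polytopes.

\subsection{The maximum}
\begin{theorem}\label{theo:max}
For every directional measure $\varphi$ and all $j\in\{1,\ldots,d\}$,
\begin{equation}\label{eq:upper}
\E f_{d-j}(Z_\varphi)\le 41^j\,(d/j)^{3j/2}.
\end{equation}
This is optimal up to the constant: $\E f_{d-j}(Z_\sigma)\ge c^j(d/j)^{3j/2}$ with an absolute $c>0$.
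\end{theorem}

At the other end of the $f$-vector we can say more.

\begin{theorem}\label{theo:fixed}
For every directional measure $\varphi$ we have $\E f_2(Z_\varphi)\le\frac14\binom d2\E f_0(Z_\varphi)$. Moreover, for each $k$ there is $C_k<\infty$ such that, for all $d>k$ and all $\varphi$,
\[
\E f_k(Z_\varphi)\le (1+C_k/d)\,\E f_k(Z_\sigma).
\]
\end{theorem}

\subsection{Isotropy is not extremal}
Together with~\eqref{eq:classical}, these results suggest that the Blaschke--Santal\'o inequality should extend to all face numbers, just as Reisner's inequality does. It does not.

\begin{theorem}\label{theo:saddle}
Let $Y$ be a real spherical harmonic of degree $6$ on $\bS$ with $\int Y^2\dd\sigma=1$, and let $\varphi_\eps=(1+\eps Y)\sigma$. Then, as $\eps\to0$,
\[
\E f_{d-1}(Z_{\varphi_\eps})=\E f_{d-1}(Z_\sigma)\bigl(1+V_d\,\eps^2+O(\eps^3)\bigr),
\]
where $V_d$ depends only on $d$ and satisfies
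\[
\liminf_{d\to\infty}d^3V_d\ge\frac19 .
\]
In particular, for all sufficiently large $d$ there are directional measures with smooth positive densities, arbitrarily close to $\sigma$, whose zero cells have strictly more facets on average than the isotropic one.
\end{theorem}

\section{Applications}

\subsection{The typical cell}
The expected $f$-vector of the typical cell $Z^{\rm typ}_\varphi$ is that of the cube for every $\varphi$, and the zero cell is, up to translation, the volume-weighted typical cell; see~\cite[Sections~10.3 and~10.4]{SW}. Thus Theorem~\ref{theo:min} is a correlation inequality.

\begin{corollary}
For all $k\in\{0,\ldots,d-1\}$, the covariance of $\Vol_d(Z_\varphi^{\rm typ})$ and $f_k(Z_\varphi^{\rm typ})$ is non-negative. It vanishes only for parallel $\varphi$.
\end{corollary}

\subsection{Linear inequalities with random right-hand sides}
Let $a_1,\ldots,a_N$ be non-zero vectors spanning $\R^d$, and put
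\begin{equation}\label{eq:discrete}
\varphi=\sum_{l=1}^N|a_l|\,\bigl(\delta_{a_l/|a_l|}+\delta_{-a_l/|a_l|}\bigr).
\end{equation}
Only the narrowest slab in each direction matters for $Z^s_\varphi$. Proposition~\ref{prop:sym} and Theorem~\ref{theo:max} therefore give a bound that depends neither on $N$ nor on the vectors.

\begin{corollary}
Let $t_1,\ldots,t_N$ be independent standard exponential variables. The polytope $\{x:|\sca x{a_l}|\le t_l \text{ for all } l\}$ has on average at most $41^j(d/j)^{3j/2}$ faces of codimension $j$.
\end{corollary}

\section{Preliminaries}

\subsection{Counting faces by vertices}
Let $K$ be a simple $d$-polytope and let $\theta$ be a generic vector. At a vertex with outer facet normals $u_1,\ldots,u_d$, write $\theta=\sum_l\lambda_lu_l$. The \emph{index} of the vertex is the number of negative $\lambda_l$. It equals the number of edges at the vertex along which $\sca\cdot\theta$ increases. Let $h_i(K)$ be the number of vertices of index $i$. Assigning to each face its lowest vertex gives the standard relations
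\begin{equation}\label{eq:fh}
f_k(K)=\sum_{i=k}^d\binom ik h_i(K).
\end{equation}
Hence the $h_i$ do not depend on $\theta$, and $h_i=h_{d-i}$, $h_0=1$, $h_{d-1}=f_{d-1}-d$. We use the following theorem of Stanley~\cite{St}, stated there for the dual simplicial polytopes: if $K$ is simple and centrally symmetric, then
\begin{equation}\label{eq:stanley}
h_i(K)\ge\binom di,\qquad i=0,\ldots,d.
\end{equation}

\subsection{The vertex formula}
Define the norm
\[
\|x\|_\varphi=\int\sca xu_+\,\varphi({\rm d}u)=\frac12\int|\sca xu|\,\varphi({\rm d}u).
\]
Both $Z_\varphi$ and $Z_\varphi^s$ are a.s.\ polytopes. They are a.s.\ simple, because the offsets $t$ have densities, so that bounding hyperplanes with linearly dependent normals a.s.\ have no common point.

\begin{lemma}\label{lem:vertex}
Let $F(x,u_1,\ldots,u_d)\ge0$ be measurable and symmetric in the $u_l$. For both $Z_\varphi$ and $Z_\varphi^s$, the expected sum of $F$ over all vertices $x$, with their outer unit normals $u_l$, equals
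\begin{equation}\label{eq:vertex}
\frac1{d!}\int_{(\bS)^d}\int_{\R^d}F(x,u)\,|\det(u_1,\ldots,u_d)|\,\ee^{-\|x\|_\varphi}\prod_{l=1}^d\ind\{\sca x{u_l}>0\}\dd x\,\varphi^{\otimes d}({\rm d}u).
\end{equation}
For $Z_\varphi^s$, the function $F$ may also depend on the remaining points of $\eta^s$. It is then averaged in~\eqref{eq:vertex} over the restriction of $\eta^s$ to $\{(u,t):t>|\sca xu|\}$.
\end{lemma}

\begin{proof}
Apply the multivariate Mecke formula~\cite[Corollary~3.2.3]{SW} to $d$-tuples of points of $\eta$, and substitute $t_l=\sca x{u_l}$. The Jacobian is $|\det(u_1,\ldots,u_d)|$. The point $x$ satisfies all other constraints with probability $\ee^{-\|x\|_\varphi}$.

A vertex of $Z^s_\varphi$ is determined by $d$ distinct points of $\eta^s$ and $d$ signs. Since $\varphi$ is even, summation over the signs turns $(\varphi/2)^{\otimes d}$ into $\varphi^{\otimes d}$. The other constraints hold at $x$ if and only if there is no further point in $\{t<|\sca xu|\}$, and this set has intensity measure $\|x\|_\varphi$. The last assertion follows from the independence of a Poisson process on disjoint sets.
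\end{proof}

\subsection{Outline of the proofs}
Lemma~\ref{lem:vertex} allows us to replace $Z_\varphi$ by $Z_\varphi^s$. Theorem~\ref{theo:min} then follows from~\eqref{eq:stanley}. For Theorem~\ref{theo:max} we enclose almost all vertices of $Z^s_\varphi$ in a random ellipsoid, a multiple of the Dikin ellipsoid of interior point methods, and count the flats meeting it. Theorem~\ref{theo:fixed} is a variance bound for the index of a vertex. For Theorem~\ref{theo:saddle} we express the second variation through the optimal basis of a random linear program and evaluate it by a Gaussian computation.

\subsection{Notational conventions}
We write $\pos$ for the positive hull, $h(K,\cdot)$ for the support function, and $[s^kt^l]$ for the extraction of a Taylor coefficient. For random variables depending on $d$, the notation $X=O_*(r_d)$ means that every moment of $|X|/r_d$ stays bounded as $d\to\infty$. If $X_1,\ldots,X_d$ are identically distributed and $O_*(r_d)$, then
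\begin{equation}\label{eq:maxima}
\max_i|X_i|=O_*(d^\delta r_d)\qquad\text{for every }\delta>0,
\end{equation}
as one sees by bounding a high power of the maximum by the corresponding sum.

\section{The minimum: Proofs of Proposition~\ref{prop:sym} and Theorem~\ref{theo:min}}

Apply Lemma~\ref{lem:vertex} with $F$ equal to the $\sigma$-measure of the set of $\theta$ having exactly $i$ negative coordinates in the basis $u_1,\ldots,u_d$. This gives
\[
\E h_i(Z_\varphi)=\E h_i(Z_\varphi^s),\qquad i=0,\ldots,d.
\]
Proposition~\ref{prop:sym} follows from~\eqref{eq:fh}. By~\eqref{eq:stanley},
\begin{equation}\label{eq:minproof}
\E f_k(Z_\varphi)=\sum_i\binom ik\E h_i(Z^s_\varphi)\ge\sum_i\binom ik\binom di=2^{d-k}\binom dk.
\end{equation}
Equality holds if $\varphi$ is parallel.

Otherwise, the support of $\varphi$ contains pairwise non-parallel unit vectors $v_0,\ldots,v_d$ spanning $\R^d$. The polytope $\bigcap_l\{|\sca x{v_l}|\le1\}$ has $2d+2$ facets, since exactly one constraint is active at each point $\pm v_l$. This persists under small perturbations of the slabs, and the perturbed polytopes lie in a fixed ball of radius $R$ around $0$. With positive probability, $\eta^s$ has one point in a small neighbourhood of each $(v_l,1)$ and no other point with $t\le R$. On this event $h_{d-1}(Z^s_\varphi)=d+2$. Hence $\E h_{d-1}(Z_\varphi^s)>d$, and~\eqref{eq:minproof} is strict for every $k\le d-1$. \hfill$\Box$

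\section{The order of the maximum: Proof of Theorem~\ref{theo:max}}

\subsection{An ellipsoid containing most vertices}
By Proposition~\ref{prop:sym} we may work with $Z^s_\varphi$. Put
\[
M=\sum_{(u,t)\in\eta^s}\frac{uu^\top}{t^2}.
\]
The series converges a.s., and $M$ is a.s.\ positive definite.

\begin{lemma}\label{lem:far}
The expected number of vertices $x$ of $Z^s_\varphi$ with $\sca x{Mx}>6d$ is at most $1$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:vertex} with $F=\exp(\frac12\sca x{Mx})$. The $d$ active slabs contribute the factor $\ee^{d/2}$. By the formula for the Laplace functional of a Poisson process, the remaining ones contribute on average
\[
\exp\Bigl(\frac12\int\!\!\int_{|\sca xu|}^\infty\bigl(\ee^{\sca xu^2/(2t^2)}-1\bigr)\dd t\,\varphi({\rm d}u)\Bigr)=\ee^{b\|x\|_\varphi},
\]
where $b=\int_1^\infty(\ee^{1/(2s^2)}-1)\dd s\le\sqrt \ee-1<\frac23$. Rescaling $x$ in~\eqref{eq:vertex} and using~\eqref{eq:classical}, we obtain
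\[
\E\sum_{x\text{ vertex}}\ee^{\sca x{Mx}/2}=\ee^{d/2}(1-b)^{-d}\,\E f_0(Z_\varphi)\le(3\pi\sqrt \ee)^d\le \ee^{3d}.
\]
Each vertex to be counted contributes more than $\ee^{3d}$ to the sum.
\end{proof}

\subsection{Projections of the ellipsoid}
For $u=(u_1,\ldots,u_j)$ let $G(u)=(\sca{u_l}{M^{-1}u_m})_{l,m\le j}$, and set
\[
D_j=\frac1{j!}\,\E\int\sqrt{\det G(u)}\;(\varphi/2)^{\otimes j}({\rm d}u).
\]

\begin{lemma}\label{lem:D}
For $1\le j\le d$ we have $D_j\le(6/\pi)^{j/2}d^j/j!$.
\end{lemma}

\begin{proof}
Given $\eta^s$, let $X$ be a centred Gaussian vector with covariance $M^{-1}$, and write $\E_X$ for expectation over $X$. For $p=(u,t)\in\eta^s$ put $X_p=\sca Xu/t$. The covariance matrix $H$ of $(X_p)$ is an orthogonal projection of rank $d$, and $\sum_pX_p^2$ has the $\chi^2_d$ distribution. Consider
\[
U=\sum_{J\subset\eta^s,\ |J|=j}\sqrt{\det H_J}\;\E_X\prod_{p\in J}|X_p| ,
\]
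where $H_J$ is the principal submatrix indexed by $J$. We have $\sum_J\det H_J=\binom dj$ by the Cauchy--Binet formula. Also,
\[
\sum_J\E_X\prod_{p\in J}X_p^2\le\frac{\E(\chi_d^2)^j}{j!}\le\frac{(3d)^j}{j!}.
\]
The Cauchy--Schwarz inequality gives $U\le3^{j/2}d^j/j!$ a.s.

We now compute $\E U$ by the Mecke formula. Add a set $J$ of points $(u_l,t_l)$, $l\le j$, to $\eta^s$, and let $G=G(u)$ refer to the process before the addition. If the $u_l$ are linearly dependent, then $\det H_J=\det G=0$. Otherwise, for the enlarged process the vector $(\sca X{u_l})_{l\le j}$ has inverse covariance matrix $G^{-1}+\operatorname{diag}(t_l^{-2})$. The summand corresponding to $J$ is therefore
\[
(2\pi)^{-j/2}\int_{\R^j}\ee^{-\sca y{G^{-1}y}/2}\prod_{l=1}^j\frac{|y_l|}{t_l^2}\,\ee^{-y_l^2/(2t_l^2)}\dd y .
\]
Each factor of the product has integral $\sqrt{\pi/2}$ over $t_l\in(0,\infty)$. The remaining integral over $y$ gives $\sqrt{\det G}$. Thus $\E U=(\pi/2)^{j/2}D_j$, and the claim follows.
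\end{proof}

\subsection{Proof of the upper bound}
Every vertex lies in $\binom dj$ faces of codimension $j$. By Lemma~\ref{lem:far}, on average at most $\binom dj$ such faces miss the ellipsoid $\mathcal E=\{x:\sca x{Mx}\le6d\}$.

Any other face of codimension $j$ spans a flat $\{x:\sca x{u_l}=\pm t_l,\ l\le j\}$ meeting $\mathcal E$, where the $(u_l,t_l)$ are distinct points of $\eta^s$. Removing these points from $\eta^s$ only enlarges $\mathcal E$. The image of $\mathcal E$ under $x\mapsto(\sca x{u_l})_{l\le j}$ has volume $\kappa_j(6d)^{j/2}\sqrt{\det G(u)}$. By the Mecke formula, the expected number of such flats is at most $\kappa_j(6d)^{j/2}D_j$. Using Lemma~\ref{lem:D}, $\kappa_j\le(2\pi \ee/j)^{j/2}$ and $j!\ge(j/\ee)^j$, we get
\[
\E f_{d-j}(Z_\varphi)\le\Bigl(\frac{\ee d}j\Bigr)^j+(72\ee^3)^{j/2}\Bigl(\frac dj\Bigr)^{3j/2}.
\]
Since $\ee+\sqrt{72\ee^3}<41$, this proves~\eqref{eq:upper}.

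\subsection{The isotropic case}
Kabluchko's formula~\cite[Theorem~2.1, with $\alpha=1$]{K} states that
\[
\E f_{d-j}(Z_\sigma)=\binom dj\pi^{d-1}\int_\R(\cosh u)^{-d-1}\Bigl(\frac12+\frac{\ii u}\pi\Bigr)^{d-j}\dd u .
\]
With $x=\frac\pi2+\ii u$, the integrand equals $\pi^{j-d}x^{-j-1}(x/\sin x)^{d+1}$. For $|\operatorname{Re}x|<\pi$, the function $x/\sin x$ is the moment generating function of the centred logistic law with variance $\frac13$. Let $T$ be a sum of $d+1$ independent variables with this law. Fubini's theorem and $\int_\R x^{-j-1}\ee^{xs}\dd u=2\pi s_+^j/j!$ yield
\begin{equation}\label{eq:iso}
\E f_{d-j}(Z_\sigma)=\binom dj\frac{\pi^j}{j!}\,\E|T|^j .
\end{equation}
For even $j\le d$ we have
\[
\E T^j/j!\ge[x^j](1+x^2/6)^{d+1}\ge(d/(3j))^{j/2},
\]
so that $(\E|T|^j)^{1/j}\ge c_1\sqrt{jd}$. With a smaller absolute constant, this extends to odd $j\ge3$ by monotonicity of moments. It extends to $j=1$ by H\"older's inequality, since $\E T^4=O(d^2)$. Inserting it into~\eqref{eq:iso} completes the proof of Theorem~\ref{theo:max}. \hfill$\Box$

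For later use, note that~\eqref{eq:iso} and the central limit theorem recover the following result of~\cite{Khigh}:
\begin{equation}\label{eq:isofacets}
\E f_{d-1}(Z_\sigma)\sim\sqrt{2\pi/3}\;d^{3/2}.
\end{equation}

\section{Faces of fixed dimension: Proof of Theorem~\ref{theo:fixed}}

Let $\mathcal I$ be a random variable taking the value $i$ with probability $\E h_i(Z_\varphi)/\E f_0(Z_\varphi)$. Its mean is $d/2$.

\begin{lemma}\label{lem:var}
For every $\varphi$ we have $\operatorname{Var}\mathcal I\le d/4$.
\end{lemma}

\begin{proof}
By~\eqref{eq:vertex}, $\E h_i(Z_\varphi)$ is continuous under weak convergence of directional measures. Indeed, $\ee^{-\|x\|_\varphi}$ then converges in $L^1(\R^d)$, and the inner integral is continuous in $u$. We may thus assume that $\varphi$ has the form~\eqref{eq:discrete}.

Fix a generic $\theta$. For a basis $(a_l)_{l\in B}$ let $\epsilon^B_l$ be the sign of the coefficient of $a_l$ in $\theta$, and put $\xi_l(x)=\sgn\sca x{a_l}$. A vertex $x$ with basis $B$ and index $i$ satisfies $d-2i=\sum_{l\in B}\epsilon_l^B\xi_l(x)$. Hence Lemma~\ref{lem:vertex} gives
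\begin{equation}\label{eq:var}
(4\operatorname{Var}\mathcal I-d)\,\E f_0(Z_\varphi)=\sum_B|\det a_B|\sum_{l\ne m\in B}\epsilon_l^B\epsilon_m^B\int\xi_l\xi_m\,\ee^{-\|x\|_\varphi}\dd x .
\end{equation}
For $\delta>0$ let $\psi(s)=\sqrt{s^2+\delta^2}$ and
\[
\Phi(c)=\int_{\R^d}\exp\Bigl(-\sum_l\psi(\sca x{a_l}+c_l)\Bigr)\dd x,\qquad c\in\R^N .
\]
This function is smooth and even, and it is log-concave by Pr\'ekopa's theorem. So it is maximal at $0$, and $R=-\nabla^2\Phi(0)$ is positive semidefinite. Translating $x$ shows that $R$ annihilates $(\sca e{a_l})_l$ for every $e\in\R^d$. For $l\ne m$, the entry $-R_{lm}$ tends to the integral in~\eqref{eq:var} as $\delta\downarrow0$.

Replace that integral by $-R_{lm}$ and group the terms according to $C=B\setminus\{l,m\}$. Project onto the plane orthogonal to $(a_n)_{n\in C}$, and choose orthonormal coordinates in which the image of $\theta$ lies on the second axis. Since $\theta$ is generic, the image of $a_l$ can be written as $p_l(1,s_l)$. For a basis $B=C\cup\{l,m\}$ we have $\epsilon^B_l\epsilon_m^B=-\sgn(p_lp_m)$, and $|\det a_B|$ is $|p_lp_m|\,|s_l-s_m|$ times a positive number depending only on $C$. Up to that number, the group contributes
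\[
\sum_{l,m}|s_l-s_m|\,p_lp_mR_{lm}.
\]
The matrix $(p_lp_mR_{lm})$ is positive semidefinite with zero row sums, and the kernel $|s-s'|$ is conditionally negative definite. So the contribution is non-positive. Letting $\delta\downarrow0$ shows that~\eqref{eq:var} is non-positive.
\end{proof}

By~\eqref{eq:fh}, $\E f_k(Z_\varphi)=\E\binom{\mathcal I}k\cdot\E f_0(Z_\varphi)$. Lemma~\ref{lem:var} gives $\E\binom{\mathcal I}2\le\frac14\binom d2$, which is the first claim. The second derivative of $i\mapsto\binom ik$ is $O_k(d^{k-2})$ on $[0,d]$. Taylor's formula at $d/2$ therefore yields, uniformly in $\varphi$,
\[
\E f_k(Z_\varphi)=\frac{(d/2)^k}{k!}\bigl(1+O_k(1/d)\bigr)\,\E f_0(Z_\varphi).
\]
Apply this to $\varphi$ and to $\sigma$, and use $\E f_0(Z_\varphi)\le\E f_0(Z_\sigma)$. This proves the second claim for large $d$. The finitely many remaining $d$ are covered by~\eqref{eq:upper} after enlarging $C_k$. \hfill$\Box$

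\section{The second variation: Proof of Theorem~\ref{theo:saddle}}

\subsection{Reduction to an optimal basis}
Let $P$ be the Gegenbauer polynomial of degree $6$ for $\bS$, normalized by $P(1)=1$. The average of $Y(Ou)Y(Ov)$ over orthogonal maps $O$ is $P(\sca uv)$. Laplace's formula says that $P(s)=\E(s+\ii\sqrt{1-s^2}\,\xi)^6$, where $\xi$ is a coordinate of a uniform point of $\mathbb S^{d-2}$. It implies
\begin{equation}\label{eq:Pbound}
|P(s)|\le C(s^6+d^{-3}),\qquad |s|\le 1.
\end{equation}
Fix $e\in\bS$. By the Funk--Hecke theorem, $\|v\|_{\varphi_\eps}=c_d(1+\eps\tau Y(v))$ for $v\in\bS$, where
\[
c_d=\int\sca eu_+\,\sigma({\rm d}u)\sim\frac1{\sqrt{2\pi d}},\qquad
\tau=\frac1{c_d}\int\sca eu_+P(\sca eu)\,\sigma({\rm d}u)=O(d^{-3}).
\]

An added constraint $(\theta,t)$ creates a facet precisely when $t$ is smaller than the support function at $\theta$. So the Mecke formula gives
\begin{equation}\label{eq:N}
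N(\eps):=\E f_{d-1}(Z_{\varphi_\eps})=\int(1+\eps Y(\theta))F_\eps(\theta)\,\sigma({\rm d}\theta),\qquad F_\eps(\theta):=\E h(Z_{\varphi_\eps},\theta).
\end{equation}
The support function is attained at the unique vertex of index $0$. Let $(\theta,v,u_1,\ldots,u_d)$ be random unit vectors whose density with respect to $\sigma^{\otimes(d+2)}$ is proportional to
\begin{equation}\label{eq:Q}
\sca v\theta\,|\det(u_1,\ldots,u_d)|\;\ind\{\theta\in\pos(u_1,\ldots,u_d)\}\prod_{i}\ind\{\sca v{u_i}>0\}.
\end{equation}
This law is orthogonally invariant. Apply Lemma~\ref{lem:vertex} with $F=\sca x\theta\ind\{\theta\in\pos u\}$, write $x=rv$, and integrate over $r$. The result is
\begin{equation}\label{eq:ratio}
\frac{N(\eps)}{N(0)}=\E\Bigl[(1+\eps Y(\theta))\,(1+\eps\tau Y(v))^{-d-1}\prod_i(1+\eps Y(u_i))\Bigr].
\end{equation}
The same computation at $\eps=0$ without the factor $\sca x\theta$ counts the vertices of index $0$. Since $h_0=1$, it gives $\E\sca v\theta^{-1}=d/(c_dN(0))$. By Jensen's inequality and~\eqref{eq:isofacets},
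\begin{equation}\label{eq:cos}
\liminf_{d\to\infty}\E\sca v\theta\ge1/\sqrt3 .
\end{equation}

The right-hand side of~\eqref{eq:ratio} is analytic near $\eps=0$. Its linear term vanishes, because each of the unit vectors is uniformly distributed. The coefficient of $\eps^2$ is $V_d=V'+V''$, where $V'$ collects the terms containing $Y(\theta)$, and
\begin{equation}\label{eq:V2}
V''=\binom{d+2}2\tau^2-d(d+1)\tau\,\E P(\sca v{u_1})+\binom d2\E P(\sca{u_1}{u_2}).
\end{equation}

The terms of $V'$ nearly cancel, so we compute it differently. By~\eqref{eq:N}, $N(0)V'=\int Y\,\partial_\eps F_\eps|_{\eps=0}\dd\sigma$. We can construct $Z_{\varphi_\eps}$ from $Z_\sigma$ by replacing each point $(u,t)$ with $(u,t/(1+\eps Y(u)))$. Almost surely, the constraints $(u_i,t_i)$ active at the optimal vertex do not change for small $\eps$. Writing $\theta=\sum\mu_iu_i$, we then have
\[
h(Z_{\varphi_\eps},\theta)=\sum_i\frac{\mu_it_i}{1+\eps Y(u_i)}.
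\]
We may differentiate under the expectation, because $Z_{\varphi_\eps}$ lies between the dilates $(1\pm|\eps|\max|Y|)^{-1}Z_\sigma$. This gives
\begin{equation}\label{eq:V1}
V'=-\E\sum_{i=1}^dw_i\,P(\sca\theta{u_i}),\qquad w_i=\frac{\mu_i\sca v{u_i}}{\sca v\theta}\ge0,\qquad\sum_iw_i=1 .
\end{equation}
We shall prove that $V''=O(d^{-4})$ and $\liminf d^3V'\ge\frac19$.

\subsection{A Gaussian representation}
From now on $d\ge4$. Since~\eqref{eq:V2} and~\eqref{eq:V1} involve only invariant quantities, we may take $v$ to be the first coordinate vector. Multiply $u_1,\ldots,u_d,\theta$ by independent $\chi_{d+1}$ variables, and call the results $g_1,\ldots,g_d,\vartheta$. The expression~\eqref{eq:Q} is homogeneous of degree one in each of these vectors. Up to a constant, it is therefore their joint density with respect to the standard Gaussian measure.

Let $(y\,|\,W)$ be the matrix with rows $g_i$, where $y$ is its first column. Write $\vartheta=\sum\lambda_ig_i$ and set
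\[
S=\sca\lambda y,\qquad A=\frac1{1+|\lambda|^2},\qquad B=|y|^2+S^2,\qquad \nu_i=\sqrt{dA}\,\lambda_i,\qquad\rho=\frac S{\sqrt d}.
\]
Then $\vartheta=(S,W^\top\lambda)$ and $w_i=\lambda_iy_i/S$. Define also
\[
\Sigma=(I+\lambda\lambda^\top)^{-1}=I-A\lambda\lambda^\top,\qquad\Sigma'=\Sigma-yy^\top/B .
\]
Since $B=\sca y{\Sigma^{-1}y}$, we have $0\le\Sigma'\le\Sigma\le I$. Let $\mathsf e_r$ denote the sum of the principal $r\times r$ minors of a matrix.

\begin{lemma}\label{lem:gauss}
The density of $(y,\lambda)$ on $(0,\infty)^{2d}$ is proportional to
\begin{equation}\label{eq:density}
S\,B\,A^{(d+1)/2}\,\ee^{-B/2}.
\end{equation}
For every complex $d\times(d-1)$ matrix $K$,
\begin{equation}\label{eq:mgf}
\E\bigl[\ee^{\tr K^\top W}\,\big|\,y,\lambda\bigr]=\ee^{\frac12\tr K^\top\Sigma K}\sum_{r=0}^{d-1}\frac{(d-1-r)!}{(d-1)!}\,\mathsf e_r(K^\top\Sigma'K).
\end{equation}
\end{lemma}

\begin{proof}
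Passing from $\vartheta$ to $\lambda$ produces a second factor $|\det(y\,|\,W)|$. So $(y,\lambda,W)$ has density proportional to
\[
S\,\ee^{-B/2}\det(y\,|\,W)^2\exp\bigl(-\tfrac12\tr W^\top\Sigma^{-1}W\bigr).
\]
The last factor is a constant times $A^{(d-1)/2}$ times the density of $\Sigma^{1/2}\mathcal N$, where $\mathcal N$ is a standard Gaussian matrix. For real $K$, multiplication by $\ee^{\tr K^\top W}$ produces the exponential in~\eqref{eq:mgf} and shifts $\mathcal N$ by $\Sigma^{1/2}K$.

Let $\mathcal N'$ and $L$ be the square matrices of order $d-1$ obtained by projecting the columns of $\mathcal N$ and $\Sigma^{1/2}K$ onto $(\Sigma^{-1/2}y)^\perp$. Then the squared determinant becomes $AB\det(\mathcal N'+L)^2$, and $L^\top L=K^\top\Sigma'K$. Expand $\det(\mathcal N'+L)$ into products of minors of $L$ and complementary minors of $\mathcal N'$. Distinct minors of $\mathcal N'$ are orthogonal in $L^2$, and a minor of order $n$ has second moment $n!$. Hence
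\[
\E\det(\mathcal N'+L)^2=\sum_r(d-1-r)!\;\mathsf e_r(L^\top L).
\]
Taking $K=0$ gives~\eqref{eq:density}. Dividing by this case gives~\eqref{eq:mgf} for real $K$, and it extends to complex $K$ by analyticity.
\end{proof}

\begin{lemma}\label{lem:moments}
We have $y_i=O_*(1)$, $\nu_i=O_*(1)$ and $\rho^2-A=O_*(d^{-1/2})$. In particular, $\rho-\sqrt A=O_*(d^{-1/4})$.
\end{lemma}

\begin{proof}
In each of the variables $y_1$ and $\lambda_1$, the product $SB$ is a cubic polynomial with non-negative coefficients, and $S$ is increasing. Given all other coordinates, the ratio of the density of $y_1$ to $y_1^3\ee^{-y_1^2/2}$ is therefore decreasing. So $y_1$ is stochastically dominated by $\chi_4$.

Similarly, put $A_0=(1+\sum_{i\ge2}\lambda_i^2)^{-1}$. Then $\lambda_1$ is conditionally dominated by the law with density proportional to $\lambda_1^3(1+A_0\lambda_1^2)^{-(d+1)/2}$. Under this law the increasing function $A\lambda_1^2=\nu_1^2/d$ of $\lambda_1$ has the $\operatorname{Beta}(2,\frac{d-3}2)$ distribution. Hence $\nu_1=O_*(1)$.

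Next, $\sca\lambda{\Sigma\lambda}=1-A$. By~\eqref{eq:mgf} with $K=\lambda k^\top$, the conditional moment generating function of $W^\top\lambda/\sqrt{1-A}$ is
\[
k\mapsto \ee^{|k|^2/2}\Bigl(1+\frac{p|k|^2}{d-1}\Bigr),\qquad p=\frac{\sca\lambda{\Sigma'\lambda}}{\sca\lambda{\Sigma\lambda}}\in[0,1].
\]
Its squared length is thus a mixture of $\chi^2_{d-1}$ and $\chi^2_{d+1}$, so that $|W^\top\lambda|^2/d=1-A+O_*(d^{-1/2})$. On the other hand, $\rho^2+|W^\top\lambda|^2/d=|\vartheta|^2/d=1+O_*(d^{-1/2})$. Subtracting gives the claim.
\end{proof}

\subsection{A generating function for the harmonic moments}
Let $\zeta\in\mathbb C^d$ be independent of everything else, with real and imaginary parts forming a uniform orthonormal pair. Write $\zeta=(z,\zeta')$ and $\omega=\sqrt d\,z$, and let the dot denote the bilinear product. The argument of $z$ is uniform and $|z|^2$ has the $\operatorname{Beta}(1,\frac{d-2}2)$ law. Therefore
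\begin{equation}\label{eq:omega}
\E\,\omega^k\bar\omega^l=\delta_{kl}\,2^kk!\,(1+O(1/d)).
\end{equation}
Since $\zeta\cdot\zeta=0$, the polynomial $p\mapsto(\zeta\cdot p)^6$ is harmonic. By invariance, for unit vectors $p,q$,
\begin{equation}\label{eq:zonal}
\E(\zeta\cdot p)^6(\bar\zeta\cdot q)^6=P(\sca pq)\,\E|z|^{12}.
\end{equation}

We apply this to the directions of $p=\sum a_lg_l$ and $q=\sum b_lg_l$ in two cases:
\begin{itemize}
\item[(i)] $(p,q)=(g_1,g_2)$, so that $a,b$ are the first two coordinate vectors; here we put $w=1$;
\item[(ii)] $(p,q)=(g_i,\vartheta)$, so that $a$ is the $i$th coordinate vector and $b=\lambda$; here we put $w=w_i$.
\end{itemize}
Let $\Psi(s,t)=\E[\ee^{s\zeta\cdot p+t\bar\zeta\cdot q}\,|\,y,\lambda,\zeta]$. In both cases $w$ is a function of $(y,\lambda)$. It is also a function of the unit vectors in~\eqref{eq:Q}, which are independent of $|p|$ and $|q|$. As $\E\chi_{d+1}^6=d^3(1+O(1/d))$, formulae~\eqref{eq:omega} and~\eqref{eq:zonal} give
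\begin{equation}\label{eq:extract}
\E\Bigl[w\,P\Bigl(\frac{\sca pq}{|p||q|}\Bigr)\Bigr]=\frac{6!}{2^6}\,(1+O(1/d))\;\E\bigl[w\,[s^6t^6]\Psi\bigr].
\end{equation}

To compute $\Psi$, use~\eqref{eq:mgf} with $K=s\,a\zeta'^\top+t\,b\bar\zeta'^\top$, which has rank at most two. Let $\Delta$ and $\Delta'$ be the $2\times2$ Gram matrices of $a,b$ with respect to $\Sigma$ and $\Sigma'$. In both cases their entries are at most $1$ in absolute value. The bilinear Gram matrix of $s\zeta'$ and $t\bar\zeta'$ is
\[
\Gamma=\begin{pmatrix}-s^2z^2&st(2-|z|^2)\\ st(2-|z|^2)&-t^2\bar z^2\end{pmatrix},\qquad\det\Gamma=-4s^2t^2(1-|z|^2).
\]
We obtain
\begin{equation}\label{eq:Psi}
\Psi=\exp\Bigl(sz\sca ya+t\bar z\sca yb+\tfrac12\tr\Gamma\Delta\Bigr)\Bigl(1+\frac{\tr\Gamma\Delta'}{d-1}+\frac{\det\Gamma\det\Delta'}{(d-1)(d-2)}\Bigr).
\end{equation}

\subsection{The negligible part}
In case (i), $\Delta_{12}=-\nu_1\nu_2/d$. By~\eqref{eq:Psi} and Lemma~\ref{lem:moments}, each Taylor coefficient of $\Psi(\sqrt d\,s,\sqrt d\,t)$ is $O_*(1)$. Hence~\eqref{eq:extract} gives
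\[
\E P(\sca{u_1}{u_2})=O(d^{-6}).
\]
Further, $\E\sca v{u_1}^6=\E y_1^6/\E\chi_{d+1}^6=O(d^{-3})$, so $\E P(\sca v{u_1})=O(d^{-3})$ by~\eqref{eq:Pbound}. Inserting these bounds and $\tau=O(d^{-3})$ into~\eqref{eq:V2}, we find
\begin{equation}\label{eq:V2small}
V''=O(d^{-4}).
\end{equation}

\subsection{The main part}
In case (ii),
\[
\Delta_{11}=1-\nu_i^2/d,\qquad\Delta_{12}=\sqrt{A/d}\;\nu_i,\qquad\Delta_{22}=1-A,\qquad\sca yb=\sqrt d\,\rho .
\]
This time we replace only $s$ by $\sqrt d\,s$. The non-constant coefficients of the second factor in~\eqref{eq:Psi} then become $O_*(d^{-1/2})$. Using Lemma~\ref{lem:moments} to replace $\sqrt A$ by $\rho$, we get
\[
d^3[s^6t^6]\Psi=[s^6t^6]\exp\bigl(s\omega y_i-\tfrac12s^2\omega^2+t\rho\bar\omega+2st\rho\nu_i\bigr)+O_*(d^{-1/4}).
\]
By~\eqref{eq:omega}, averaging a power series $f(\omega)\ee^{t\rho\bar\omega}$ over $\omega$ gives $f(2t\rho)$, up to a relative error $O(1/d)$ in each term. So the average over $\zeta$ of the last display equals
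\[
[s^6t^6]\exp\bigl(2st\rho(y_i+\nu_i)-\tfrac12(2st\rho)^2\bigr)+O_*(d^{-1/4})
=\frac{2^6}{6!}\rho^6\He_6(y_i+\nu_i)+O_*(d^{-1/4}),
\]
where $\He_6(r)=r^6-15r^4+45r^2-15$ is the Hermite polynomial. Within the same error, we may replace $\rho^6$ by $\rho A^{5/2}$.

Now multiply by $w_i$ and sum over $i$. Since $\sum w_i=1$, the errors have total expectation $o(1)$ by~\eqref{eq:maxima}. For the same reason, the factor $1+O(1/d)$ in~\eqref{eq:extract} may be dropped. Finally, $\rho w_i=y_i\nu_i/(d\sqrt A)$. By~\eqref{eq:V1} and exchangeability,
\begin{equation}\label{eq:main}
d^3V'=-\E\bigl[A^2\,y_1\nu_1\He_6(y_1+\nu_1)\bigr]+o(1).
\end{equation}

\begin{lemma}\label{lem:limit}
As $d\to\infty$, we have $\E[A^2y_1\nu_1\He_6(y_1+\nu_1)]=-\E A^2+o(1)$.
\end{lemma}

\begin{proof}
Condition on $(y_i,\lambda_i)_{i\ge2}$, and let $A_0,S_0,B_0$ be the values of $A,S,B$ at $y_1=\lambda_1=0$. Put $n=\sqrt{dA_0}\,\lambda_1$ and $\beta=S_0/\sqrt{dA_0}$. Then
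\begin{gather*}
A=\frac{A_0}{1+n^2/d},\qquad\nu_1=\frac n{\sqrt{1+n^2/d}},\\
B-B_0=y_1^2+2\beta ny_1+\frac{n^2y_1^2}{dA_0},\qquad B_0\ge\beta^2dA_0 .
\end{gather*}
By~\eqref{eq:density}, the conditional density of $(y_1,n)$ is proportional to
\begin{equation}\label{eq:cond}
\Bigl(1+\frac{ny_1}{\beta dA_0}\Bigr)\frac B{B_0}\Bigl(1+\frac{n^2}d\Bigr)^{-(d+1)/2}\ee^{-(B-B_0)/2}.
\end{equation}
Fix $\delta>0$. Since $A\le A_0$, the event $\{A_0<\delta\}$ contributes $O(\delta^2)$ to both expectations in the lemma.

We have $A/A_0=1-\nu_1^2/d$ and $S-S_0=y_1\nu_1/\sqrt{dA}$. So Lemma~\ref{lem:moments} shows that $(\beta-1)\ind\{A_0\ge\delta\}\to0$ in probability. By the moment bounds of that lemma we may restrict attention, at a cost $o(1)$, to the event where $A_0\ge\delta$ and $|\beta-1|\le\delta_d$, for a suitable sequence $\delta_d\to0$.

Uniformly on this event, \eqref{eq:cond} converges at each point to $\ee^{-(y_1+n)^2/2}$, which is a probability density on $(0,\infty)^2$. For every fixed $m$ and large $d$, it is bounded by a fixed polynomial times $\ee^{-y_1^2/2}(1+n^2/m)^{-m/2}$. By dominated convergence, the conditional expectation of $(A/A_0)^2$ tends to $1$, while that of $(A/A_0)^2y_1\nu_1\He_6(y_1+\nu_1)$ tends to
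\begin{align*}
\int_0^\infty\!\!\int_0^\infty yn\He_6(y+n)\,\ee^{-(y+n)^2/2}\dd y\dd n
&=\frac16\int_0^\infty r^3\He_6(r)\,\ee^{-r^2/2}\dd r\\
&=\frac{384-720+360-30}6=-1 .
\end{align*}
Letting $\delta\downarrow0$ completes the proof.
\end{proof}

By~\eqref{eq:main} and Lemmas~\ref{lem:limit} and~\ref{lem:moments},
\[
d^3V'=\E A^2+o(1)=\E\rho^4+o(1)\ge(\E\rho)^4+o(1).
\]
Since $\rho=|\vartheta|\sca v\theta/\sqrt d$, we have $\E\rho=(1+o(1))\,\E\sca v\theta$. So~\eqref{eq:cos} gives $\liminf d^3V'\ge\frac19$. Together with~\eqref{eq:V2small}, this proves Theorem~\ref{theo:saddle}. \hfill$\Box$

\end{document}
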